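\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\coker{\operatorname{coker}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\depth{\operatorname{depth}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ffi}{\varphi}

\begin{document}

\title{Module liaison and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagel proved that the perfect modules of codimension one over a local or standard graded Gorenstein domain form a single module liaison class. We give a short proof from the definitions. Scaling a column of a presentation matrix amounts to two links, so the theorem reduces to Gaussian elimination. The method also works if the ring is not a domain. By a separate argument, we obtain Nagel's two maps from even liaison classes to stable equivalence classes from one computation of a transpose.
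\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec-intro}

One of the oldest problems of liaison theory is to decide which objects can be linked to a complete intersection. For ideals, its modern study begins with Peskine and Szpiro \cite{PS}. For modules, the answer depends on the modules one is allowed to link by. Yoshino and Isogawa \cite{YI} and Martsinkovsky and Strooker \cite{MS} use free modules over quotient rings. Nagel \cite{N} uses all self-dual perfect modules, which gives an extension of Gorenstein liaison. He solves the problem in codimension one: over a Gorenstein domain $R$, the liaison class of a hypersurface $R/aR$ is the class of all perfect modules of codimension one (\cite{N}, Theorem 7.1). Our main purpose is to give a simpler proof of this theorem.

The original proof links by cokernels of symmetric matrices. Most of its effort goes into constructing these matrices and making them homogeneous. The converse implication is deduced from the other theorem of that paper (\cite{N}, Theorem 5.7), which attaches two stable equivalence classes to an even liaison class. Broader notions of linkage have since been studied by Iima and Takahashi \cite{IT}, Brennan and York \cite{BY}, and Dehghani-Zadeh, Dibaei, and Sadeghi \cite{DDS}, but we know of no other proof of the codimension one theorem. Remarks \ref{rem-credit}, \ref{rem-compare}, and \ref{rem-transpose} explain how our arguments relate to the earlier ones.

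The paper is organized as follows. In Section \ref{sec-link} we recall the definitions and make the key observation: a perfect module and its quotient by a self-dual perfect submodule are linked in two steps, provided the quotient is perfect of the same codimension (Lemma \ref{lem-key}). The two linking modules are direct sums that are visibly self-dual.

Section \ref{sec-one} contains the proof of the main result, Theorem \ref{thm-main}. The key observation allows us to multiply a column of a presentation matrix by any non-zero element. Thus we can perform column operations as if $R$ were a field, and reduce the matrix to the identity. The local and the graded case are treated together.

The proof of the main result ends there. In Section \ref{sec-EQ} we add a short proof of Nagel's other theorem. No result of \cite{N} is used in either proof.

\section{Quasi-Gorenstein modules and linkage} \label{sec-link}

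In this section we fix the notation and construct the only links that we need.

The ring $R$ is a Gorenstein local ring or a standard graded Gorenstein algebra over a field. Modules are finitely generated and are considered up to isomorphism. In the graded case all modules, maps, and elements are homogeneous, and maps have degree zero. In the local case degrees and shifts are to be ignored.

Fix an integer $c \geq 1$. A module of codimension $c$ is non-zero and has projective dimension at least $c$. It is {\em perfect} if equality holds. Given an integer $s$, we write
$$
X^\dagger := \Ext^c_R(X,R)(s).
$$
If $X$ is perfect of codimension $c$, then the $R$-dual of a free resolution of $X$ of length $c$ resolves $\Ext^c_R(X,R)$. Hence, for every choice of $s$, the module $X^\dagger$ is perfect of codimension $c$ and $X^{\dagger\dagger} \cong X$.

The following notions are those of \cite{N}, Definitions 2.1, 3.1, 3.7, and 3.12.

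\begin{definition} \label{def-link}
A perfect module $C$ of codimension $c$ is {\em quasi-Gorenstein} if $C \cong C^\dagger$ for some $s$. With this $s$, put for each epimorphism $\ffi: C \to M$
$$
L(\ffi) := \operatorname{im} \bigl(C^\dagger \to (\ker \ffi)^\dagger\bigr) \cong \coker \bigl(\ffi^\dagger: M^\dagger \to C^\dagger\bigr).
$$
Modules $M, N$ of codimension $c$ are {\em directly linked} by $C$ if there are epimorphisms $\ffi: C \to M$ and $\psi: C \to N$ with $L(\ffi) \cong N$ and $L(\psi) \cong M$. The {\em liaison class} of $M$ consists of the modules joined to $M$ by a chain of direct links. Chains of even length give the {\em even liaison class}.
\end{definition}

For example, if $b \in R$ is neither a unit nor a zero divisor, then every shift of $R/bR$ is quasi-Gorenstein of codimension one.

Links of perfect modules are easy to describe.

\begin{lemma} \label{lem-perfect}
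Let $0 \to U \to C \stackrel{\ffi}{\to} M \to 0$ be exact, where $M$ and $C \cong C^\dagger$ are perfect of codimension $c$ and $U \neq 0$. Then $L(\ffi) = U^\dagger$, and this module is perfect and directly linked to $M$. In particular, every module in the liaison class of $M$ is perfect of codimension $c$.
\end{lemma}

\begin{proof}
The module $U$ has codimension at least $c$ and projective dimension at most $c$. So $U$ and $U^\dagger$ are perfect of codimension $c$. Since $\Ext^{c+1}_R(M,R) = 0$, the sequence
$$
0 \to M^\dagger \to C^\dagger \to U^\dagger \to 0
$$
is exact. Thus $L(\ffi) = U^\dagger$. The same argument for the epimorphism $\psi: C \cong C^\dagger \to U^\dagger$ gives $L(\psi) \cong M^{\dagger\dagger} \cong M$. The last claim follows because every module directly linked to $M$ has the form $L(\ffi)$ with $\ker \ffi \neq 0$.
\end{proof}

Now we come to the key observation.

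\begin{lemma} \label{lem-key}
Let $0 \to D \to Y \to Z \to 0$ be an exact sequence of perfect modules of codimension $c$, where $D$ is quasi-Gorenstein. Then $Y$ and $Z$ are both directly linked to $D \oplus Y$.
\end{lemma}

\begin{proof}
Choose $s$ such that $D \cong D^\dagger$. There are exact sequences
\begin{gather*}
0 \to D \oplus Y^\dagger \to Y \oplus Y^\dagger \to Z \to 0, \\
0 \to D \oplus Y^\dagger \to D \oplus Y^\dagger \oplus Y \to Y \to 0.
\end{gather*}
Each middle term is isomorphic to its $\dagger$-dual. By Lemma \ref{lem-perfect}, both $Z$ and $Y$ are directly linked to $(D \oplus Y^\dagger)^\dagger \cong D \oplus Y$.
\end{proof}

\begin{remark} \label{rem-credit}
Lemma \ref{lem-perfect} is the standard duality argument; compare \cite{IT}, Propositions 2.5 and 2.10(1). The quasi-Gorenstein modules $Y \oplus Y^\dagger$ appear in \cite{N}, Example 2.5(iii), and the even linkage of $Y$ and $Z$ for a split sequence is contained in \cite{N}, Lemma 3.11. What matters here is that the sequence need not split. One may regard Lemma \ref{lem-key} as an analogue of the basic double link of Lazarsfeld and Rao \cite{LR}.
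\end{remark}

\section{Perfect modules of codimension one} \label{sec-one}

This section is devoted to the following result (\cite{N}, Theorem 7.1).

\begin{theorem}[Nagel] \label{thm-main}
Assume that $R$ is a domain, and let $a \in R$ be a non-zero non-unit. Then the liaison class of $R/aR$ consists exactly of the perfect $R$-modules of codimension one. All of them are evenly linked to $R/aR$.
\end{theorem}

By a {\em non-singular matrix} we mean a map $A: F \to G$ of free modules of the same rank, with chosen bases, such that $\det A \neq 0$. Its cokernel is zero or perfect of codimension one. Every perfect module of codimension one is such a cokernel, being a torsion module of projective dimension one. In order to avoid the zero module, we define
$$
[A] := \text{the even liaison class of } \ \coker A \oplus R/aR.
$$

\begin{lemma} \label{lem-columns}
The class $[A]$ of a non-singular matrix does not change if we
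\begin{itemize}
\item[(a)] interchange two columns or add a multiple of one column to another, or
\item[(b)] multiply a column by an element $b \neq 0$ of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
The operations in (a) do not change the cokernel, and neither does (b) if $b$ is a unit. Let $b$ be a non-unit. The new matrix is $A \Delta$, where $\Delta = \operatorname{diag}(1,\ldots,b,\ldots,1): F' \to F$. Since $A$ is injective, it induces an exact sequence
$$
0 \to \coker \Delta \to \coker A\Delta \to \coker A \to 0.
$$
The first term is a shift of $R/bR$, so it is quasi-Gorenstein. Add the summand $R/aR$ to the other two terms and apply Lemma \ref{lem-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-perfect}, every module in the liaison class of $R/aR$ is perfect of codimension one.

Conversely, let $M = \coker A \neq 0$, where $A = (a_{ij}): F \to G$ is non-singular with columns $v_1,\ldots,v_n \in G$. We make $A$ diagonal by the operations of Lemma \ref{lem-columns}. Suppose that the first $i-1$ rows vanish off the diagonal. Since $\det A \neq 0$, one of $a_{ii},\ldots,a_{in}$ is non-zero. After an interchange of columns we have $a_{ii} \neq 0$. For each $j \neq i$, replace
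$$
v_j \quad \text{by} \quad a_{ii} v_j - a_{ij} v_i.
$$
In the graded case this vector is homogeneous of degree $\deg v_i + \deg v_j - \deg e_i$, where $e_i$ is the $i$-th basis vector of $G$. Now the first $i$ rows vanish off the diagonal.

After $n$ rounds we have a non-singular diagonal matrix. It arises from the identity matrix $I: G \to G$ by operations of type (b). Hence $[A] = [I]$, that is, $M \oplus R/aR$ is evenly linked to $R/aR$. It is also evenly linked to $M$, by Lemma \ref{lem-key} applied to $0 \to R/aR \to M \oplus R/aR \to M \to 0$.
\end{proof}

\begin{remark} \label{rem-compare}
(i) The proof in \cite{N} translates linkage into a relation between matrices (Lemma 7.2), brings the matrix into a special form (Lemma 7.4), constructs a non-singular homogeneous symmetric matrix that maps a given vector to a multiple of another one (Lemma 7.5), and uses it to reach a block diagonal matrix (Lemma 7.6). Degree shifts need a further result (Lemma 3.14). The converse (Corollary 6.10) rests on the resolutions of Section 5 there. All of this is replaced by Lemmas \ref{lem-perfect}, \ref{lem-key}, and \ref{lem-columns}. The elimination itself is classical. It is the one by which $K_1$ of a field is computed (cf.\ \cite{Bass}).

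(ii) If arbitrary perfect modules are admitted as linking modules, then any two perfect modules $M, N$ of the same codimension are linked by $M \oplus N^\dagger$ (\cite{IT}, Proposition 2.10(2)). This does not give Theorem \ref{thm-main}, because $M \oplus N^\dagger$ is in general not quasi-Gorenstein.
\end{remark}

\begin{remark} \label{rem-nondomain}
Theorem \ref{thm-main} remains true if $R$ is not a domain, provided the non-unit $a$ is not a zero divisor. We now require $\det A$, $b$, and the pivot $a_{ii}$ to be non-zero divisors, that is, to avoid the minimal primes $\fp_1,\ldots,\fp_m$ of $R$. Only the choice of the pivot needs an argument.

Pick $x_k \notin \fp_k$ lying in all the other minimal primes. For each $k$ with $a_{ii} \in \fp_k$ there is some $j > i$ with $a_{ij} \notin \fp_k$, because $\det A \notin \fp_k$. Add $x_k v_j$ to $v_i$. Once this has been done for all such $k$, the entry $a_{ii}$ avoids all minimal primes. In the graded case $x_k$ can be given any sufficiently large degree, by multiplying it by a power of a linear form outside $\fp_k$. So the additions can be made homogeneous if we first multiply $v_i$ by a high power of $a$.
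\end{remark}

\section{Stable equivalence classes under liaison} \label{sec-EQ}

In this section we reprove \cite{N}, Theorem 5.7. The ring need not be a domain, and $c \geq 1$ is arbitrary. We begin with the resolutions of \cite{N}, Definition 5.1, which are modeled on those of Martin-Deschamps and Perrin \cite{MDP}.

\begin{definition}
Let $M$ be a module of codimension $c$. Exact sequences
\begin{gather*}
0 \to E \to F_{c-1} \to \ldots \to F_0 \to M \to 0, \\
0 \to G_c \to \ldots \to G_2 \to Q \to G_0 \to M \to 0
\end{gather*}
are resolutions of {\em $E$-type} and {\em $Q$-type}, respectively, if all $F_i$ and $G_i$ are free and $\Ext^i_R(Q,R) = 0$ for $0 < i < c$. By local duality, the last condition says that $H^i_\fm(Q) = 0$ for $\dim R - c < i < \dim R$.
\end{definition}

We write $X \approx Y$ if $X$ and $Y$ are {\em stably equivalent}, that is, isomorphic up to free summands and a shift. Put $X^* = \Hom_R(X,R)$. If $d$ is a map of free modules with cokernel $X$, then $\Omega X := \operatorname{im} d$ is a syzygy of $X$ and $\Tr X := \coker d^*$ is a transpose of $X$. Both operations are well defined on stable equivalence classes, and $\Tr \Tr X \approx X$.

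We use two results of Auslander and Bridger \cite{AB}. First, $X$ is reflexive if and only if $\Ext^i_R(\Tr X,R) = 0$ for $i = 1,2$. Second, since $R$ is Gorenstein, the following conditions are equivalent for $k \geq 1$ (\cite{AB}, Theorem 4.25):
\begin{itemize}
\item[(i)] $X$ is a $k$-syzygy;
\item[(ii)] $\Ext^i_R(\Tr X,R) = 0$ for $1 \leq i \leq k$;
\item[(iii)] $\depth X_\fp \geq \min\{k, \dim R_\fp\}$ for all primes $\fp$.
\end{itemize}
We also use the natural biduality map $\delta_X: X \to X^{\dagger\dagger}$ for modules of codimension $c$. It is bijective if $X$ is perfect (cf.\ \cite{DDS}, Section 2).

Both $E$ and $Q$ will be read off from the module
$$
T(M) := \Tr \Omega^c M.
$$

\begin{lemma} \label{lem-T}
If $M$ and $M'$ are directly linked to the same module $N$, then $T(M) \approx T(M')$.
\end{lemma}

\begin{proof}
We express $T(M)$ in terms of $N$ alone. Shifting $M$ does not affect the claim, so we take $s = 0$. Definition \ref{def-link} gives an epimorphism $\psi: C \to N$ and an exact sequence
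$$
0 \to N^\dagger \stackrel{\psi^\dagger}{\longrightarrow} C^\dagger \to M(j) \to 0
$$
for some $j$. Fix a free resolution $P$ of $N^\dagger$, and lift $\psi^\dagger$ to a map from $P$ to a free resolution $B$ of $C^\dagger$ of length $c$. The mapping cone resolves $M(j)$, and its $(c+1)$-st differential is $P_c \to B_c \oplus P_{c-1}$. Hence $T(M)$ is stably equivalent to the quotient of $X := \coker (P_{c-1}^* \to P_c^*)$ by the image of $B_c^*$.

Now $X$ contains $H^c(P^*) = N^{\dagger\dagger}$, and the image of $B_c^*$ in $X$ is the image of $\psi^{\dagger\dagger}: C^{\dagger\dagger} \to N^{\dagger\dagger}$. This image is $\delta_N(N)$, because $\psi^{\dagger\dagger} \delta_C = \delta_N \psi$ and both $\delta_C$ and $\psi$ are surjective. Thus $T(M) \approx X/\delta_N(N)$.
\end{proof}

Assume now that $M$ has pure codimension $c$. Then $\depth M_\fp \geq 1$ whenever $\dim R_\fp > c$. By the depth lemma, $\Omega^c M$ satisfies (iii) with $k = c+1$. So it is a $(c+1)$-syzygy, and
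\begin{equation} \label{eq-van}
\Ext^i_R(T(M),R) = 0 \quad \text{for } 1 \leq i \leq c+1.
\end{equation}

\begin{lemma} \label{lem-Q}
A module $M$ of pure codimension $c$ has a $Q$-type resolution. In every such resolution, $\Tr Q \approx \Omega^{c-1} T(M)$.
\end{lemma}

\begin{proof}
For $c = 1$ we have $Q = \Omega M$, and both claims are clear. Let $c \geq 2$.

Given a $Q$-type resolution, the kernel of $Q \to \Omega M$ has projective dimension at most $c-2$. So the horseshoe lemma gives $\Omega^{c-1} Q \approx \Omega^c M$. If $P$ is a free resolution of $Q$, then
$$
P_0^* \to P_1^* \to \ldots \to P_c^* \to \Tr \Omega^{c-1} Q \to 0
$$
is exact by the condition on $\Ext^i_R(Q,R)$. Thus $\Tr Q \approx \Omega^{c-1} T(M)$.

For the existence we reverse this argument. Let $F$ be a free resolution of $M$, and let $F'$ be the complex $F_{c+1} \to \ldots \to F_1$, placed in degrees $c,\ldots,0$. In its dual, add free summands successively to $F_{c-1}^*,\ldots,F_1^*$ so as to obtain the beginning of a free resolution of $T(M) = \coker(F_c^* \to F_{c+1}^*)$. Dualizing back gives an exact sequence of free complexes
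$$
0 \to V \to P \to F' \to 0,
$$
where $V$ is concentrated in degrees $c-2,\ldots,0$. In degrees $1,\ldots,c-1$ the complex $F'$ is exact, and so is $P$ by \eqref{eq-van}. Put $Q := H_0(P)$. The long exact homology sequence shows that
$$
0 \to V_{c-2} \to \ldots \to V_0 \to Q \to F_0 \to M \to 0
$$
is exact. Finally, $\Ext^i_R(Q,R) = H^i(P^*) = 0$ for $0 < i < c$ by construction.
\end{proof}

The two maps of \cite{N}, Theorem 5.7, are now obtained at the same time.

\begin{theorem}[Nagel] \label{thm-maps}
Let $M$ be a module of pure codimension $c \geq 1$, and take any resolutions of $M$ of $E$-type and $Q$-type. Then $E$ is a $(c+1)$-syzygy, $Q$ is reflexive, and both are locally free in codimension $c-1$. Their stable equivalence classes $\Phi_c(M)$ and $\Psi_c(M)$ depend only on the even liaison class of $M$.
\end{theorem}

\begin{proof}
By the definition of $T(M)$ and Lemma \ref{lem-Q},
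$$
E \approx \Tr T(M) \quad \text{and} \quad Q \approx \Tr \Omega^{c-1} T(M).
$$
So the last claim follows from Lemma \ref{lem-T}. We have already seen that $E$ is a $(c+1)$-syzygy. For $i = 1,2$, the module $\Ext^i_R(\Tr Q,R)$ is a shift of $\Ext^{i+c-1}_R(T(M),R)$, which vanishes by \eqref{eq-van}. Hence $Q$ is reflexive. If $\dim R_\fp < c$, then $M_\fp = 0$. Thus $T(M)_\fp$ is free, and so are $E_\fp$ and $Q_\fp$.
\end{proof}

\begin{remark} \label{rem-transpose}
In \cite{N} the theorem is derived from the fact that a link interchanges the two types of resolutions. We avoid this step, since $Q$ is determined by $E$ without reference to linkage. The tools are classical. Mapping cones in liaison go back to \cite{PS}, and Lemma \ref{lem-Q} is an instance of the approximation construction of \cite{AB}. For Cohen-Macaulay modules over a local ring, syzygies and transposes of linked modules are compared in \cite{YI} and \cite{IT}. In that case Lemma \ref{lem-T} also follows from \cite{IT}, Theorem 1.2.
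\end{remark}

\end{document}
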